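\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Groupoid cocycles and compact resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groupoid $C^{*}$-algebras, unbounded $KK$-cycles}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\mathfrak{Dom}\,}
\newcommand{\Endst}{\textnormal{End}^{*}}
\newcommand{\lrh}{\leftrightharpoons}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Let $c:\G\rightarrow\R$ be an exact cocycle with kernel $\Hh$. A theorem of Mesland asserts that multiplication by $c$ defines an odd $\R$-equivariant unbounded bimodule for the full and for the reduced $C^{*}$-algebras of the groupoids $\G$ and $\Hh$. We give a short proof in which the Cauchy-Schwarz inequality and the Stone-Weierstrass theorem replace the equivalence theorems for groupoid $C^{*}$-algebras. The statement needs one correction: the map $r\times c$ must have closed image, as the original proof tacitly assumes. We show that the conclusion fails whenever it does not.
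\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A continuous homomorphism $c$ from a locally compact groupoid $\G$ to $\R$ determines a flow on $C^{*}(\G)$ \cite{Re}. Mesland \cite{Mes} turned the generator $D$ of this flow into an unbounded $KK$-cycle, by letting it act in a $C^{*}$-module over the algebra of $\Hh=\ker c$. The substantial point in his main theorem \cite[theorem 3.2.2]{Mes} is that the operators $a(1+D^{2})^{-\frac{1}{2}}$, for $a\in C^{*}(\G)$, are compact.

The proof in \cite{Mes} first identifies the whole algebra of compact operators with the $C^{*}$-algebra of a third groupoid, $\G\ltimes\G/\Hh$. For the full algebras this is the equivalence theorem of Muhly, Renault and Williams \cite{MRW}, which rests on Renault's disintegration theorem. For the reduced algebras it is a separate theorem \cite{SW}. The extension to twisted \'{e}tale groupoids in \cite{BM} describes the compact operators in the same way. General criteria for a groupoid algebra to act by compact operators are due to Tu \cite{Tu} in the reduced case and to Holkar \cite{Hol} in the full case, the latter using Renault's hypergroupoid picture \cite{Re2}.

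In this paper we approximate by finite rank operators directly. The argument has three steps. An integral operator that is dominated pointwise by a rank one operator satisfies a simple norm estimate (lemma \ref{dom}). By the Stone-Weierstrass theorem, the $\Hh$-average of a compactly supported kernel then defines a compact operator (proposition \ref{compact}). Finally, $f\varphi(D)$ is such an average when $f$ and $\varphi$ have compact support (theorem \ref{KK}). No auxiliary groupoid, Morita equivalence or disintegration is involved, and no countability assumption is made. The only property of the $C^{*}$-norm used in these steps is that it is bounded by the $I$-norm, so one argument covers the full and the reduced algebras.

As printed, the theorem of \cite{Mes} is false. Its proof relies on the assertion, made just before the statement, that the projection $(K\times\R)\cap(r\times c)(\G)\rightarrow\R$ is proper for compact $K\subset\G^{(0)}$. This says precisely that $r\times c$ has closed image, which does not follow from exactness (section \ref{example}). We therefore state it as a hypothesis. In section \ref{converse} we prove that it is also necessary, so theorem \ref{KK} covers every cocycle for which the conclusion is true.

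Several ingredients are borrowed. Iterating the Cauchy-Schwarz inequality, as in lemma \ref{power}, is a classical device for spaces with two norms, associated with Krein \cite{Kr} and Lax \cite{Lax}. The statement of proposition \ref{compact} is contained in the equivalence theorems; our contribution is its proof. Writing an invariant kernel as an average by means of a cutoff function is standard, and is used for a similar purpose in \cite{Hol}. The results of section \ref{operator} are in \cite{Mes}, and we reprove them. The groupoid of section \ref{example} is due to Rennie, Robertson and Sims \cite{RRS}, who used it to correct an analogous closedness assertion of their own. A counterpart of our converse, for \'{e}tale correspondences, is \cite[theorem 7.18]{AKM}.

The first two sections recall the definitions and prove the estimate, and the proof is complete at the end of section \ref{main}. The statement of the theorem presupposes two $C^{*}$-correspondences. These are constructed in an appendix, so that the equivalence theorems do not enter indirectly either.

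\section{Operators on $C^{*}$-modules}
\subsection{Unbounded bimodules}
For the elementary theory of $C^{*}$-modules we refer to \cite{Lan}. If $\E\lrh B$ is a $C^{*}$-module, $\Endst_{B}(\E)$ denotes the adjointable operators. The ideal $\K_{B}(\E)$ of \emph{compact operators} is the closed span of the rank one operators $\theta_{x,y}:z\mapsto x\langle y,z\rangle$. A selfadjoint operator $D$ in $\E$ is \emph{regular} if $1+D^{2}$ has dense range, and we then write $\mathfrak{r}(D):=(1+D^{2})^{-\frac{1}{2}}$. A \emph{correspondence} $A\rightarrow\E\lrh B$ is a $*$-homomorphism $A\rightarrow\Endst_{B}(\E)$ for which $A\E$ is dense in $\E$.

\begin{definition}[cf. \cite{BJ},\cite{Mes}]\label{cycle} Let $\R$ act on $A$ by automorphisms $u_{t}$, and trivially on $B$. An \emph{odd $\R$-equivariant unbounded bimodule} consists of a correspondence $A\rightarrow\E\lrh B$, a strongly continuous group of unitaries $U_{t}\in\Endst_{B}(\E)$ with $U_{t}aU_{t}^{*}=u_{t}(a)$, and a selfadjoint regular operator $D$, subject to three conditions:
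\begin{enumerate}
\item the elements $a$ of a dense subalgebra of $A$ preserve $\Dom D$, and $[D,a]$ extends to an adjointable operator;
\item $D-U_{t}DU_{t}^{*}$ extends to an adjointable operator, strictly continuous in $t$;
\item $a\mathfrak{r}(D)\in\K_{B}(\E)$ for all $a\in A$.
\end{enumerate}
\end{definition}

\subsection{The Cauchy-Schwarz inequality}
The following lemma bounds an operator in terms of the growth of its powers. Constants that depend on the vector disappear on taking roots.

\begin{lemma}[cf. \cite{Kr},\cite{Lax}]\label{power} Let $X$ be a linear subspace of a $C^{*}$-module, and $T,T':X\rightarrow X$ linear maps with $\langle Tx,y\rangle=\langle x,T'y\rangle$ for all $x,y\in X$. If $\|x\|\leq 1$ and $n$ is a power of $2$, then
\[\|Tx\|^{2n}\leq\|\langle x,(T'T)^{n}x\rangle\|.\]
\end{lemma}
\begin{proof} Call the right hand side $a_{n}$. Then $a_{1}=\|Tx\|^{2}$, and since $T'T$ is symmetric, the Cauchy-Schwarz inequality gives $a_{n}^{2}\leq\|(T'T)^{n}x\|^{2}=a_{2n}$.
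\end{proof}

\section{Groupoids}
Throughout, $\G$ is a locally compact Hausdorff groupoid with range and domain maps $r,d:\G\rightarrow\G^{(0)}$ and a Haar system $\nu$.

\subsection{Haar systems and norms}
A Haar system is a continuous, left invariant family of Radon measures $\nu^{u}$ with support $r^{-1}(u)$ \cite{Re}. Inversion carries $\nu^{u}$ to a measure $\nu_{u}$ on $d^{-1}(u)$, and invariance becomes
\begin{equation}\label{inv}\int f(w\eta)\,d\nu_{r(\eta)}(w)=\int f(w)\,d\nu_{d(\eta)}(w).\end{equation}
The space $C_{c}(\G)$ is a $*$-algebra under
\[f*g(z):=\int f(zw^{-1})g(w)\,d\nu_{d(z)}(w),\qquad f^{*}(z):=\overline{f(z^{-1})}.\]
The norm
\[\|f\|_{I}:=\sup_{u\in\G^{(0)}}\max\Big\{\int|f|\,d\nu^{u},\int|f|\,d\nu_{u}\Big\}\]
is submultiplicative, $*$-invariant, and increasing as a function of $|f|$. The \emph{full norm} is the supremum over all $*$-representations that are contractive for $\|\cdot\|_{I}$. The \emph{reduced norm} is the supremum over the convolution representations on the spaces $L^{2}(\nu_{u})$. Both are bounded by $\|\cdot\|_{I}$, and the completions are $C^{*}(\G)$ and $C^{*}_{r}(\G)$. We write $\|f\|_{u}$ for the norm of $f$ in $L^{2}(\nu_{u})$.

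All integrands below are continuous, and are supported in a fixed compact set as long as the parameters stay in a compact set. Hence Fubini's theorem applies, and the integrals depend continuously on the parameters.

\subsection{The $C^{*}$-modules of a closed subgroupoid}\label{modules}
Let $\Hh\subset\G$ be a closed subgroupoid containing $\G^{(0)}$, with a Haar system $\lambda$. The algebra $C_{c}(\G)$ acts on itself by left convolution. For $\Phi,\Psi\in C_{c}(\G)$ and $h\in C_{c}(\Hh)$, define $\Phi\cdot h\in C_{c}(\G)$ and $\langle\Phi,\Psi\rangle\in C_{c}(\Hh)$ by
\begin{align}
\Phi\cdot h(z)&:=\int\Phi(z\chi)h(\chi^{-1})\,d\lambda^{d(z)}(\chi),\label{right}\\
\langle\Phi,\Psi\rangle(\chi)&:=\int\overline{\Phi(w)}\Psi(w\chi)\,d\nu_{r(\chi)}(w).\label{inn}
\end{align}
With these operations $C_{c}(\G)$ completes to correspondences
\[C^{*}(\G)\rightarrow\E^{\G}\lrh C^{*}(\Hh),\qquad C^{*}_{r}(\G)\rightarrow\E^{\G}_{r}\lrh C^{*}_{r}(\Hh);\]
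see \cite{La}, \cite{SO} or the appendix. From now on $A\rightarrow\E\lrh B$ stands for either of them.

\subsection{Compact operators}
Let $\G\times_{d}\G:=\{(z,w):d(z)=d(w)\}$. For $b\in C_{c}(\G)$ and $F\in C_{c}(\G\times_{d}\G)$, the averages
\[\lambda(b)(w):=\int b(w\chi)\,d\lambda^{d(w)}(\chi),\qquad\lambda(F)(z,w):=\int F(z\chi,w\chi)\,d\lambda^{d(w)}(\chi)\]
are continuous and invariant under right translation by $\Hh$, acting diagonally in the second case. The function $\lambda(F)$ vanishes unless $zw^{-1}$ lies in a certain compact set, so
\[T_{F}\Phi(z):=\int\lambda(F)(z,w)\Phi(w)\,d\nu_{d(z)}(w)\]
defines a linear map $T_{F}:C_{c}(\G)\rightarrow C_{c}(\G)$. Put $F^{*}(z,w):=\overline{F(w,z)}$ and $(\Phi\otimes\Psi)(z,w):=\Phi(z)\Psi(w)$. Then
\begin{equation}\label{formal}\langle T_{F}\Phi,\Psi\rangle=\langle\Phi,T_{F^{*}}\Psi\rangle,\qquad T_{\Phi\otimes\overline{\Psi}}=\theta_{\Phi,\Psi}.\end{equation}
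Indeed, by (\ref{inv}) and the invariance of $\lambda(F)$, both sides of the first identity take at $\chi$ the value
\[\iint\overline{\lambda(F)(z,w)\Phi(w)}\,\Psi(z\chi)\,d\nu_{r(\chi)}(w)\,d\nu_{r(\chi)}(z).\]
The second holds because (\ref{inv}), (\ref{right}) and (\ref{inn}) give
\begin{equation}\label{rankone}\Phi\cdot\langle\Psi,\Xi\rangle(z)=\iint\Phi(z\chi)\overline{\Psi(w\chi)}\,\Xi(w)\,d\nu_{d(z)}(w)\,d\lambda^{d(z)}(\chi).\end{equation}

\begin{lemma}\label{dom} If $0\leq e\in C_{c}(\G)$ and $|F|\leq e\otimes e$, then $T_{F}$ extends to a bounded operator on $\E$, with $\|T_{F}\|\leq\|\langle e,e\rangle\|_{I}$.
\end{lemma}
\begin{proof} Inequalities between functions are meant pointwise. The operator $\theta_{e,e}=T_{e\otimes e}$ has a nonnegative kernel, which dominates the kernels of $T_{F}$ and $T_{F^{*}}$ in absolute value. So $|(T_{F^{*}}T_{F})^{n}\Phi|\leq\theta_{e,e}^{2n}|\Phi|$ for $\Phi\in C_{c}(\G)$. With $p:=\langle e,e\rangle$ and $h:=\langle e,|\Phi|\rangle$, formula (\ref{inn}) yields
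\[|\langle\Phi,(T_{F^{*}}T_{F})^{n}\Phi\rangle|\leq\langle|\Phi|,\theta_{e,e}^{2n}|\Phi|\rangle=h^{*}*p^{2n-1}*h,\]
the power being a convolution power. Let $\|\Phi\|\leq 1$ and let $n$ be a power of $2$. Since the norm of $B$ is bounded by the $I$-norm, lemma \ref{power} gives
\[\|T_{F}\Phi\|^{2n}\leq\|h\|_{I}^{2}\,\|p\|_{I}^{2n-1}.\]
Take $2n$-th roots and let $n\rightarrow\infty$.
\end{proof}

\begin{proposition}\label{compact} For every $F\in C_{c}(\G\times_{d}\G)$, the map $T_{F}$ extends to a compact operator on $\E$.
\end{proposition}
\begin{proof} Fix $0\leq e\in C_{c}(\G)$ with $e\otimes e=1$ on $\supp F$, and let $\varepsilon>0$. By the Stone-Weierstrass theorem there is a finite sum $\sum\Phi_{i}\otimes\overline{\Psi_{i}}$, with $\Phi_{i},\Psi_{i}\in C_{c}(\G)$, that is uniformly within $\varepsilon$ of $F$. Multiplying by $e\otimes e$, we get
\[\Big|F-\sum e\Phi_{i}\otimes\overline{e\Psi_{i}}\Big|\leq\varepsilon\,e\otimes e.\]
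By lemma \ref{dom} and (\ref{formal}), $\|T_{F}-\sum\theta_{e\Phi_{i},e\Psi_{i}}\|\leq\varepsilon\|\langle e,e\rangle\|_{I}$.
\end{proof}

\section{Cocycles and unbounded bimodules}
We now take for $\Hh$ the kernel of a cocycle. All requirements of definition \ref{cycle} except the last hold as soon as $\Hh$ has a Haar system, and we deal with these first.

\subsection{The operator of a cocycle}\label{operator}
\begin{definition}[\cite{Mes}] A \emph{cocycle} is a continuous homomorphism $c:\G\rightarrow\R$. It is \emph{regular} if $\Hh:=\ker c$ has a Haar system. A regular cocycle is \emph{exact} if
\[q:=r\times c:\G\rightarrow\G^{(0)}\times\R,\qquad w\mapsto(r(w),c(w)),\]
is a quotient map onto the subspace $q(\G)$.
\end{definition}
Note that the fibers of $q$ are the cosets $w\Hh$. Let $c$ be regular, and fix any Haar system $\lambda$ on $\Hh$. The action of $\R$ on $A$ is given by $u_{t}f:=e^{itc}f$ \cite{Re}. Since $c(w\chi)=c(w)$ for $\chi\in\Hh$, formula (\ref{inn}) shows that the operator $\Phi\mapsto c\Phi$ is symmetric on $C_{c}(\G)$. Let $D$ be its closure in $\E$.

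\begin{proposition}\label{der} Let $c$ be a regular cocycle. The formula $M_{\varphi}\Phi:=(\varphi\circ c)\Phi$ defines a $*$-homomorphism $M:C_{b}(\R)\rightarrow\Endst_{B}(\E)$. The operator $D$ is selfadjoint and regular, and $\mathfrak{r}(D)=M_{\rho}$, where $\rho(s):=(1+s^{2})^{-\frac{1}{2}}$. With $U_{t}\Phi:=e^{itc}\Phi$, all requirements of definition \ref{cycle} are met, except possibly \textnormal{(3)}.
\end{proposition}
\begin{proof} Again by (\ref{inn}), $\langle M_{\varphi}\Phi,\Psi\rangle=\langle\Phi,M_{\overline{\varphi}}\Psi\rangle$. If $|\varphi|\leq 1$ and $\psi:=(1-|\varphi|^{2})^{\frac{1}{2}}$, then
\[\langle\Phi,\Phi\rangle-\langle M_{\varphi}\Phi,M_{\varphi}\Phi\rangle=\langle M_{\psi}\Phi,M_{\psi}\Phi\rangle\geq 0.\]
So $\|M_{\varphi}\|\leq\|\varphi\|_{\infty}$, and the first claim follows.

Let $R_{\pm}$ be the images under $M$ of the functions $(s\pm i)^{-1}$. They are inverse to $D\pm i$ on $C_{c}(\G)$, and hence inverse to the closures $D\pm i:\Dom D\rightarrow\E$. For $y\in\Dom D^{*}$ and $x\in\E$ we have
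\[\langle x,y\rangle=\langle(D+i)R_{+}x,y\rangle=\langle x,R_{-}(D^{*}-i)y\rangle,\]
so $y\in R_{-}\E=\Dom D$. Thus $D$ is selfadjoint. As $1+D^{2}$ has the inverse $R_{+}R_{-}=M_{\rho}^{2}$, it is regular with $\mathfrak{r}(D)=M_{\rho}$.

The unitaries $U_{t}$ commute with $D$. They are strongly continuous, because $|e^{its}-1|\leq|ts|$ gives $\|U_{t}\Phi-\Phi\|\leq|t|\,\|D\Phi\|$. Lastly, $c(z)=c(zw^{-1})+c(w)$ implies, for $f,\Phi\in C_{c}(\G)$,
\[U_{t}(f*\Phi)=(u_{t}f)*U_{t}\Phi,\qquad D(f*\Phi)-f*D\Phi=(cf)*\Phi.\]
The first identity is the covariance condition. Since $C_{c}(\G)$ is a core, the second shows that $f$ preserves $\Dom D$ and that $[D,f]$ extends to the action of $cf\in A$.
\end{proof}

\subsection{The odd bimodule}\label{main}
It remains to write $fM_{\varphi}$ in the form $T_{F}$.

\begin{theorem}\label{KK} Let $\G$ be a locally compact Hausdorff groupoid with Haar system, and $c:\G\rightarrow\R$ an exact cocycle for which $r\times c$ has closed image. Then $(\E^{\G},D)$ and $(\E^{\G}_{r},D)$ are odd $\R$-equivariant unbounded bimodules for $(C^{*}(\G),C^{*}(\Hh))$ and $(C^{*}_{r}(\G),C^{*}_{r}(\Hh))$, respectively.
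\end{theorem}
\begin{proof} By proposition \ref{der}, and because $\rho\in C_{0}(\R)$, it suffices to show that $fM_{\varphi}$ is compact for $f\in C_{c}(\G)$ and $\varphi\in C_{c}(\R)$. As $q(\G)$ is closed, the set
\[L:=q(\G)\cap\big(d(\supp f)\times\supp\varphi\big)\]
is compact. For $0\leq g\in C_{c}(\G)$, the set $\{\lambda(g)>1\}$ is open and is a union of fibers of $q$. By exactness its image is open in $q(\G)$. These images cover $q(\G)$, since $g(w)>0$ implies $\lambda(g)(w)>0$ and $g$ may be rescaled. Finitely many of them cover $L$, and the sum $g$ of the corresponding functions satisfies $\lambda(g)>1$ on $q^{-1}(L)$. Define compactly supported continuous functions
\[b:=\frac{(\varphi\circ c)\,g}{\max\{1,\lambda(g)\}},\qquad F(z,w):=f(zw^{-1})b(w).\]
Neither $zw^{-1}$, $c(w)$ nor $\lambda(g)(w)$ changes when $(z,w)$ is replaced by $(z\chi,w\chi)$. Hence
\[\lambda(F)(z,w)=f(zw^{-1})\varphi(c(w))\min\{1,\lambda(g)(w)\}.\]
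If $f(zw^{-1})\varphi(c(w))\neq 0$, then $r(w)=d(zw^{-1})\in d(\supp f)$, so $q(w)\in L$ and the minimum equals $1$. Therefore $\lambda(F)(z,w)=f(zw^{-1})\varphi(c(w))$ everywhere, that is, $fM_{\varphi}=T_{F}$. This operator is compact by proposition \ref{compact}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{converse}
This section is not needed for theorem \ref{KK}. It shows that no other regular cocycle satisfies its conclusion.

\begin{lemma}\label{fiber} If $T\in\Endst_{B}(\E)$ maps $C_{c}(\G)$ into itself, then $\|T\Phi\|_{u}\leq\|T\|\,\|\Phi\|_{u}$ for all $\Phi\in C_{c}(\G)$ and $u\in\G^{(0)}$.
\end{lemma}
\begin{proof} A function $h\in C_{c}(\Hh)$, viewed as a vector in $L^{2}(\lambda_{u})$, defines a positive functional on $B$. Its value at $\langle\Phi,\Phi\rangle$ is $(h^{*}*\langle\Phi,\Phi\rangle*h)(u)=\|\Phi\cdot h\|_{u}^{2}$. Applying it to $\langle T\Phi,T\Phi\rangle\leq\|T\|^{2}\langle\Phi,\Phi\rangle$ gives $\|(T\Phi)\cdot h\|_{u}\leq\|T\|\,\|\Phi\cdot h\|_{u}$. Take $h\geq 0$ with $\int h\,d\lambda_{u}=1$, and let $\supp h$ shrink to $\{u\}$. For each $\Psi\in C_{c}(\G)$, the functions $\Psi\cdot h$ then converge to $\Psi$ uniformly on $d^{-1}(u)$, with supports in a fixed compact set. The claim follows.
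\end{proof}

\begin{proposition}\label{nec} Let $c$ be a regular cocycle. If $f\mathfrak{r}(D)$ is compact for all $f\in C_{c}(\G)$, on $\E^{\G}$ or on $\E^{\G}_{r}$, then $c$ is exact and $r\times c$ has closed image.
\end{proposition}
\begin{proof} Let $L=K\times[-n,n]$, with $K\subset\G^{(0)}$ compact and nonempty. We first find a compact set $C\subset\G$ with $q(\G)\cap L\subset q(C)$. Choose $0\leq f\in C_{c}(\G)$ with $f>0$ on $K$. Then $f*f>0$ on $K$ as well, so the numbers
\[\delta:=\min\{\rho(c(\eta)+t):\eta\in\supp f,\ |t|\leq n\},\qquad\varepsilon:=\delta\min_{x\in K}\frac{\|f*f\|_{x}}{\|f\|_{x}}\]
are positive. Pick a finite sum $R=\sum\theta_{\Phi_{i},\Psi_{i}}$, with $\Phi_{i},\Psi_{i}\in C_{c}(\G)$, such that $\|fM_{\rho}-R\|<\varepsilon$. Put $C:=(\supp f)^{-1}\bigcup_{i}\supp\Psi_{i}$.

Suppose $q(y)\in L$, and write $x=r(y)$, $u=d(y)$. By Tietze's theorem there is $\Xi\in C_{c}(\G)$ with $\Xi(\eta y)=f(\eta)$ for $\eta\in d^{-1}(x)$. By (\ref{inv}) we have $\|\Xi\|_{u}=\|f\|_{x}>0$ and, for $\xi\in d^{-1}(x)$,
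\[(f*M_{\rho}\Xi)(\xi y)=\int f(\xi\eta^{-1})\rho(c(\eta)+c(y))f(\eta)\,d\nu_{x}(\eta)\geq\delta\,(f*f)(\xi).\]
Thus $\|f*M_{\rho}\Xi\|_{u}\geq\varepsilon\|\Xi\|_{u}$, and lemma \ref{fiber}, applied to $fM_{\rho}-R$, forces $\|R\Xi\|_{u}>0$. By (\ref{rankone}) there are $w\in d^{-1}(u)$, $\chi\in\Hh$ and $i$ with $\Psi_{i}(w\chi)\neq 0$ and $f(wy^{-1})=\Xi(w)\neq 0$. Then $y\chi=(wy^{-1})^{-1}w\chi\in C$, so $q(y)=q(y\chi)\in q(C)$, as required.

Now let $S\subset q(\G)$ have closed preimage. Then $S\cap L=q(C\cap q^{-1}(S))\cap L$ is compact. Every point of $\G^{(0)}\times\R$ has a neighbourhood of the form $L$, so $S$ is closed in $\G^{(0)}\times\R$. This proves exactness, and the case $S=q(\G)$ shows that the image is closed.
\end{proof}

\subsection{Integral cocycles and a counterexample}\label{example}
Let $\G$ be \'{e}tale and let $c$ take values in $\Z$. Then $\Hh$ is open, hence \'{e}tale, and $q:\G\rightarrow\G^{(0)}\times\Z$ is an open map. So $c$ is exact, as observed in \cite{Mes}. By theorem \ref{KK} and proposition \ref{nec}, $D$ defines an unbounded bimodule if and only if $r(c^{-1}(m))$ is closed for every $m\in\Z$. For a crossed product by $\Z$, such as the noncommutative torus, each of these sets is the whole unit space.

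The condition fails for the bundle of groups
\[\G:=\big([0,1]\times\{0\}\big)\cup\big((0,1)\times\Z\big)\subset[0,1]\times\Z,\qquad c(x,m):=m,\]
of \cite[remark 10]{RRS}, and here the failure of compactness can be seen by hand. The algebra $A$ is unital, $B=C([0,1])$, and
\[\E=C([0,1])\oplus\bigoplus_{m\neq 0}C_{0}((0,1)),\]
with $D$ acting as $m$ on the $m$-th summand. If $\mathfrak{r}(D)$ were compact, the identity of the summand $m=1$ would be compact too. But the compact operators on that summand form the nonunital algebra $C_{0}((0,1))$. So exactness alone does not suffice.

\section*{Appendix: construction of the correspondences}
We verify the known fact, recalled in section \ref{modules}, that $C_{c}(\G)$ completes to correspondences. The algebraic identities follow from invariance and Fubini's theorem, and the inner product is definite because $\langle\Phi,\Phi\rangle(u)=\|\Phi\|_{u}^{2}$.

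\emph{Positivity.} For a compactly supported continuous function $\Theta$ on the set of composable pairs in $\G\times\Hh$, define $Q(\Theta)\in C_{c}(\Hh)$ by
\[Q(\Theta)(\chi):=\iint\overline{\Theta(w,\eta^{-1})}\,\Theta(w,\eta^{-1}\chi)\,d\nu_{d(\eta)}(w)\,d\lambda^{r(\chi)}(\eta).\]
If $\Theta=\sum\Phi_{i}\otimes h_{i}$, let $(s_{ij}(u))$ be the positive square root of the Gram matrix $(\int\overline{\Phi_{i}}\Phi_{j}\,d\nu_{u})$. It depends continuously on $u$, and $Q(\Theta)=\sum_{i}g_{i}^{*}*g_{i}$ with $g_{i}:=\sum_{j}(s_{ij}\circ r)h_{j}$. As in proposition \ref{compact}, any $\Theta$ is a uniform limit of such sums with supports in a fixed compact set, and then $Q$ converges in the $I$-norm. So $Q(\Theta)\geq 0$ in $B$. Given $\Phi$, choose $0\leq g\in C_{c}(\G)$ with $\lambda(g)\geq 1$ on $\supp\Phi$, and put $b:=g/\max\{1,\lambda(g)\}$. For $\Theta(w,\chi):=b(w)^{\frac{1}{2}}\Phi(w\chi)$, (\ref{inv}) gives
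\[Q(\Theta)(\chi)=\int\lambda(b)(w)\overline{\Phi(w)}\Phi(w\chi)\,d\nu_{r(\chi)}(w)=\langle\Phi,\Phi\rangle(\chi).\]

\emph{The left action.} For $\Phi\in C_{c}(\G)$, the number $\kappa:=\sup\lambda(|\Phi|)$ is finite, since by invariance it is the supremum over $\supp\Phi$. For $g=g^{*}\in C_{c}(\G)$, Fubini's theorem gives $\lambda(|g*\Phi|)\leq\kappa\|g\|_{I}$. As $\langle\Phi,g*\Phi\rangle$ is selfadjoint, (\ref{inn}) now yields
\[\|\langle\Phi,g*\Phi\rangle\|_{I}\leq\kappa\|\Phi\|_{I}\|g\|_{I}.\]
Taking $g=(f^{*}*f)^{n}$ and using lemma \ref{power}, we see that $f$ acts on $\E^{\G}$ with norm at most $\|f\|_{I}$. So the action extends to $C^{*}(\G)$.

The norm of $\Phi$ in $\E^{\G}_{r}$ is the supremum of $\|\Phi\cdot h\|_{u}$ over all $u$ and all $h\in C_{c}(\Hh)$ with $\int|h|^{2}d\lambda_{u}\leq 1$. Since $\|(f*\Phi)\cdot h\|_{u}\leq\|f\|_{C^{*}_{r}(\G)}\|\Phi\cdot h\|_{u}$, the action on $\E^{\G}_{r}$ extends to $C^{*}_{r}(\G)$. Finally, each $\Phi\in C_{c}(\G)$ is a uniform limit of functions $f*\Phi$ with supports in a fixed compact set \cite[proposition II.1.9]{Re}, so $A\E$ is dense in $\E$.

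\end{document}
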